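\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\LARGE Complete RG Flows as Tachyon Condensations\\[2mm] in Supercritical Strings}

\vspace{5mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\bf Abstract}
\end{center}

We prove that an entire worldsheet RG flow, from a UV vacuum to a stable IR vacuum, is followed by an exact solution of the two-derivative graviton-dilaton-tachyon equations of a supercritical string, provided that the dilaton slope $Q$ is large compared with the scales of the flow. The metric and the tachyons may depend arbitrarily on a compact space, and all gravitational constraints are imposed. The error is of order $Q^{-2}$ uniformly for all times, and this order is optimal. We also show that all nearby initial data follow the same flow and reach the same final state, up to a small shift of the moduli.

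\section{Introduction}

The final state of a closed string tachyon condensation is usually predicted by following a worldsheet RG flow \cite{APS}. The two processes, however, obey different kinds of equations. The RG equations are of first order and parabolic. The spacetime equations are of second order and hyperbolic, and their initial data are constrained. One would like to know when the prediction is correct.

Supercritical strings are the natural place to ask, since a timelike dilaton gradient produces friction. It has long been argued that the time evolution reduces to the RG flow when the friction is large \cite{CST,ST}. Schmidhuber and Tseytlin \cite{ST} made this argument for general sigma models near a fixed point, assuming that the momentum constraints can be ignored. Suyama \cite{Suyama} matched the Liouville dressing of a tachyon with linearized homogeneous solutions near the UV and the IR fixed points. He proposed that the whole flow describes the whole time evolution, and used this to relate the heights of the tachyon potential to central charges. Freedman, Headrick and Lawrence \cite{FHL} derived the nonlinear equations for light tachyons depending only on time. They recovered the RG flow for a class of trajectories at large slope, and noted that in general the two endpoints need not agree. Homogeneous spaces were also studied in \cite{BOP}.

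Two other constructions start from a general flow. One can let the couplings run along a null direction \cite{Tseytlin,HS,ALS}. This is exact in $\alpha'$, but it describes a front moving at the speed of light, rather than a decay everywhere in space. One can also associate with a Ricci flow a higher-dimensional metric which solves the Einstein or the soliton equations up to a small error \cite{Perelman,CT}. As far as we know, neither existence of an exact timelike solution following a general inhomogeneous flow, nor a bound on the deviation over the whole flow, has been established.

In this paper we prove both, for the effective action analyzed in \cite{Suyama,FHL}. There are three obstacles. The constraints have to be solved exactly. The short-wavelength modes are underdamped however large $Q$ is, so the second time derivatives cannot simply be dropped. Finally, the flow takes an infinite time, starts at an unstable point, and ends on a moduli space along which errors could accumulate. Our main tool is a gauge in which the dilaton is the time and the RG flow itself supplies the reference connection. On the slices of this gauge, the constraints can be solved by solving one quadratic equation at each point.

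The plan is the following. Section \ref{sec2} reviews the equations and states the result. Section \ref{sec3} fixes the gauge and solves the constraints. Section \ref{sec4} constructs the solutions. Section \ref{sec5} applies the result to a fixed central charge and to the tachyon potential of (sub)critical strings. Appendix \ref{app} derives the energy inequality used in section \ref{sec4}.

\section{Effective action and RG flows}\label{sec2}

\subsection{Equations of motion}

Let $M$ be a closed connected $n$-manifold. On ${\bf R}\times M$ we consider a metric $g$, a dilaton $\Phi$, and finitely many real scalars $T^a$ with a smooth positive metric $G_{ab}(T)$. We set $\alpha'=1$ and $f=2\Phi$. The action is
\begin{equation}
\int\sqrt{-g}\,e^{-f}\Bigl[R+(\nabla f)^2-G_{ab}\nabla T^a\cdot\nabla T^b-2V(T)\Bigr],
\qquad V=\frac{Q^2}2+U(T), \label{action}
\end{equation}
with $U$ smooth and $Q>0$. At an extremum of $V$, the central charge $c$ of the spatial theory is given by $V=(c-25)/3$ \cite{Suyama,FHL}. Below, scalar indices are contracted with $G$, and $\Box T$, $\Delta T$ include the Christoffel symbols of $G$. The equations of motion are
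\begin{align}
E_{\mu\nu}&\equiv R_{\mu\nu}+\nabla_\mu\nabla_\nu f-\partial_\mu T\cdot\partial_\nu T=0,\nonumber\\
E_T&\equiv\Box T-\nabla^\mu f\,\partial_\mu T-{\rm grad}\,U=0,\label{eom}\\
E_f&\equiv\Box f-(\nabla f)^2-2V=0.\nonumber
\end{align}
For arbitrary fields, the contracted Bianchi identity gives
\begin{equation}
(\nabla^\mu-\nabla^\mu f)E_{\mu\nu}=\frac12\nabla_\nu(E^\mu{}_\mu+E_f)-E_T\cdot\partial_\nu T. \label{bianchi}
\end{equation}

Initial data on a slice with $f=0$ consist of a metric $\gamma$, the second fundamental form $K$, the scalars $T$, their normal derivatives $\pi$, and $P=\tr K-\nu(f)$, where $\nu$ is the future unit normal. The constraints are the equations
\begin{equation}
\nu^\mu\Bigl[E_{\mu\rho}-\frac12g_{\mu\rho}(E^\sigma{}_\sigma+E_f)\Bigr]=0. \label{cons}
\end{equation}
Define
\begin{equation}
S_{ij}=R_{ij}(\gamma)-\partial_iT\cdot\partial_jT,\qquad \chi=U-\frac12\tr S.
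\end{equation}
By the Gauss and Codazzi equations, (\ref{cons}) reads
\begin{align}
P^2&=Q^2+2\chi+|K|^2+|\pi|^2,\label{ham}\\
\nabla^jK_{ij}&=\partial_iP+\pi\cdot\partial_iT.\label{mom}
\end{align}
We always take the branch $P>0$.

The RG flow of the spatial theory is generated by the beta functions (\ref{eom}) evaluated on $M$. The dilaton terms only generate a diffeomorphism. Removing them, one has
\begin{equation}
\partial_s\gamma=-2S,\qquad \partial_sT=\Delta T-{\rm grad}\,U, \label{RG}
\end{equation}
where $s$ increases toward the IR. This is the Ricci flow coupled to scalars \cite{List}, with a potential. It does not depend on $Q$. The Bianchi identity on $M$ implies, along the flow,
\begin{equation}
\nabla^jS_{ij}+\partial_i\chi+\partial_sT\cdot\partial_iT=0. \label{bianchi2}
\end{equation}

\subsection{Statement of the correspondence}

By a \emph{vacuum} we mean a Ricci-flat metric $\gamma_*$ together with a constant critical point $T_*$ of $U$. We call it \emph{stable} if the following hold.
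\begin{enumerate}
\item The Hessian of $U$ at $T_*$ is positive definite.
\item The Lichnerowicz operator $\Delta_L=\Delta+2\,{\rm Riem}$ has no positive eigenvalue.
\item The zero modes are moduli. That is, for small $q\in\ker\Delta_L$ there is a smooth family of Ricci-flat metrics $\gamma_q=\gamma_*+q+O(q^2)$ with $\gamma_q^{ij}(\Gamma(\gamma_q)-\Gamma(\gamma_*))^k_{ij}=0$, for which the parallel vector fields of $\gamma_*$ remain parallel.
\end{enumerate}
Conditions 2 and 3 hold for flat tori, with $\gamma_q=\gamma_*+q$. They also hold for simply connected manifolds with a parallel spinor, such as K3 and Calabi-Yau manifolds \cite{special}. These have no Killing fields, so the gauge condition is reached by the implicit function theorem.

We say that a flow \emph{converges} to a vacuum $(\gamma_\pm,T_\pm)$ as $s\to\pm\infty$ if the difference and all its derivatives are $O(e^{-\delta|s|})$ for some $\delta>0$.

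Write $u=(g,T)$, and set
\begin{equation}
\ep=1/Q,\qquad s=\ep t,\qquad u_0=\bigl(-dt^2+\gamma(s),\ T(s)\bigr).
\end{equation}
Time components of tensors always refer to $t$. Let $\|\cdot\|_l$ be the Sobolev norm of $H^l(M)$, defined with a fixed metric. Fix an integer $m>n/2+4$ and put
\begin{equation}
\en{w}^2=\|w\|_{m+1}^2+\|\partial_tw\|_m^2=\|w\|_{m+1}^2+\ep^2\|\partial_sw\|_m^2.
\end{equation}
Smooth initial data are called \emph{$\eta$-close} to the flow if they satisfy the constraints, and if $(\gamma,T,K,\pi)$ differs by at most $\eta$ in $H^{m+3}$ from the value of $(\gamma,T,\frac\ep2\partial_s\gamma,\ep\partial_sT)$ on the flow at $s=0$.

\vspace{3mm}
\noindent{\bf Theorem.} {\it Let $(\gamma(s),T(s))$, $s\in I$, be a smooth solution of (\ref{RG}). In each case below there are positive constants $Q_0,\eta_0,C$, depending only on the flow, $G$, $U$ and $m$, such that the following holds for all $Q\ge Q_0$.

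\vspace{1mm}
\noindent{\rm (A)} Let $I=[0,s_1]$. There exist $CQ^{-3}$-close data. All $\eta$-close data with $\eta\le\eta_0$ evolve into a solution of (\ref{eom}) on $0\le t\le Qs_1$ with
\begin{equation}
\Phi=-\frac Q2t,\qquad \en{u-u_0}\le C(Q^{-2}+\eta). \label{main}
\end{equation}

\noindent{\rm (B)} Let $I=[0,\infty)$, and let the flow converge to a stable vacuum $(\gamma_+,T_+)$. Then {\rm (A)} holds for all $t\ge0$. As $t\to+\infty$, the solution converges exponentially to the linear dilaton background
\begin{equation}
g=-d\tau^2+\gamma_\infty,\quad T=T_+,\quad \Phi=-\frac{Q_+}2\tau,\quad Q_+^2=2V(T_+), \label{final}
\end{equation}
where $\tau=Qt/Q_+$, and $\gamma_\infty$ is Ricci-flat and within $C(Q^{-2}+\eta)$ of $\gamma_+$.

\vspace{1mm}
\noindent{\rm (C)} Let $I={\bf R}$. Let the flow converge to a stable vacuum as $s\to+\infty$ and to any vacuum $(\gamma_-,T_-)$ as $s\to-\infty$, and normalize $U(T_-)=0$. Then there is a classical solution of (\ref{eom}) on ${\bf R}\times M$ which obeys (\ref{main}) with $\eta=0$ for all $t$. It converges exponentially to the linear dilaton background of slope $Q$ over $(\gamma_-,T_-)$ in the past, and to (\ref{final}) in the future.}

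\vspace{3mm}
The order $Q^{-2}$ in (\ref{main}) cannot be improved. Indeed, (\ref{final}) gives $g_{00}\to-1+2U(T_+)/Q^2+O(Q^{-4})$.

Part (A) applies to any initial metric and tachyon profile, up to any scale before the flow becomes singular. The simplest example of (C) is the situation of \cite{Suyama}: a homogeneous tachyon on a torus, rolling from a nondegenerate maximum to an adjacent nondegenerate minimum. On a large torus, non-constant modes are also tachyonic. The standard unstable manifold and stability theorems for parabolic equations \cite{parabolic} then supply inhomogeneous flows near this one, to which (C) applies as well.

\section{Dilaton as the time coordinate}\label{sec3}

\subsection{Reduced equations}

We set $f=-Qt$ exactly, and adapt the gauge fixing of Choquet-Bruhat and DeTurck \cite{gauge}. Let $D$ be the torsion-free connection on ${\bf R}\times M$ whose only non-zero symbols $\hat\Gamma^k_{ij}$ are those of the running metric $\gamma(\ep t)$. Define
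\begin{equation}
W^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\hat\Gamma^\mu_{\alpha\beta}),\qquad
\xi=\frac{2V}Q\partial_t-W,\qquad Z=\nabla f-\xi.
\end{equation}
Since $W^0=-\Box t$, one has identically
\begin{equation}
E_f=Q\Bigl(W^0-Qg^{00}-\frac{2V}Q\Bigr)=QZ^0=-Z^\mu\partial_\mu f. \label{Ef}
\end{equation}
Thus $Z^0=0$ is the dilaton equation, and $Z^i=0$ fixes the spatial coordinates.

The reduced equations $\cP[u]=0$ are obtained by replacing $\nabla f$ with $\xi$:
\begin{equation}
\cP[u]=\Bigl(2R_{\mu\nu}+({\cal L}_\xi g)_{\mu\nu}-2\partial_\mu T\cdot\partial_\nu T,\ \
-\Box T+\xi^\mu\partial_\mu T+{\rm grad}\,U\Bigr). \label{reduced}
\end{equation}
DeTurck's identity says that $2{\rm Ric}-{\cal L}_Wg=-g^{\alpha\beta}D_\alpha D_\beta g$, up to terms containing only $g$, $Dg$ and the curvature of $D$. The remaining part of $\xi$ is $(Q+2\ep U)\partial_t$, and $Q\partial_t=\partial_s$. Let a prime denote $\partial_s$, and let $\bar\nabla$ be the connection of the fixed metric on $M$. Then
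\begin{equation}
\cP[u]=\ep^2a\,u''+u'-g^{ij}\bar\nabla_i\bar\nabla_ju-2\ep g^{0i}\bar\nabla_iu'
-F(s,x,\ep,u,\bar\nabla u,\ep u'), \label{form}
\end{equation}
where $a=-g^{00}$. The function $F$ is smooth, also at $\ep=0$. Its derivatives are bounded uniformly in $s\in I$ when $u$ is near $u_0$ and the other arguments are bounded. Every field therefore obeys a wave equation with the same friction. This is a Lorentzian analogue of Ilmanen's approximation of mean curvature flow by translating solitons \cite{Ilmanen}.

For a solution of the reduced equations,
\begin{equation}
E_{\mu\nu}=\frac12(\nabla_\mu Z_\nu+\nabla_\nu Z_\mu),\qquad E_T=-Z^\mu\partial_\mu T. \label{EZ}
\end{equation}
Insert (\ref{Ef}) and (\ref{EZ}) in (\ref{bianchi}). The terms $\nabla_\nu\nabla_\mu Z^\mu$ and $\nabla^\mu f\nabla_\nu Z_\mu$ cancel between the two sides, leaving
\begin{equation}
\Box Z_\nu-\nabla^\mu f\nabla_\mu Z_\nu+\bigl(R_{\mu\nu}+\nabla_\mu\nabla_\nu f-2\partial_\mu T\cdot\partial_\nu T\bigr)Z^\mu=0. \label{Zeq}
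\end{equation}
This is a homogeneous linear wave equation. If $Z$ and its normal derivative vanish on one slice, then $Z=0$ everywhere, and all of (\ref{eom}) holds.

We will need the linearization at $u_\pm=(-dt^2+\gamma_\pm,T_\pm)$. Let $\cP_\pm$ be the operator (\ref{reduced}) with $D$ built from $\gamma_\pm$. Since ${\rm Ric}$, $W$, $dT$ and ${\rm grad}\,U$ vanish at $u_\pm$, its linearization is
\begin{equation}
\ep^2\partial_s^2+\bigl(1+2\ep^2U(T_\pm)\bigr)\partial_s-L_\pm. \label{lin}
\end{equation}
Here $L_\pm$ acts as $\Delta_L$ on $\delta g_{ij}$, as the rough Laplacian on $\delta g_{00}$ and $\delta g_{0i}$, and as $\Delta-G^{-1}{\rm Hess}\,U$ on $\delta T$. It is elliptic and self-adjoint. For a constant tachyon mode $e^{\alpha t}$ of mass $m_T$ at the UV vacuum, (\ref{lin}) gives $\alpha^2+Q\alpha+m_T^2=0$. This is the Liouville dressing condition matched in \cite{Suyama}.

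\subsection{Solving the constraints}\label{sec32}

Take $\gamma,T$ from the flow at $s=0$ and set
\begin{equation}
K=-\ep S+\lambda\gamma,\qquad \pi=\ep T',\qquad P=Q+\ep\chi+\lambda. \label{data}
\end{equation}
By (\ref{bianchi2}), the momentum constraint (\ref{mom}) holds for \emph{any} function $\lambda$. The Hamiltonian constraint (\ref{ham}) becomes $(n-1)\lambda^2-2A\lambda+\ep^2B=0$, where
\begin{equation}
A=Q+\ep(\chi+\tr S),\qquad B=|S|^2+|T'|^2-\chi^2.
\end{equation}
For large $Q$ it has the smooth solution
\begin{equation}
\lambda=\frac{\ep^2B}{A+\sqrt{A^2-(n-1)\ep^2B}}=O(\ep^3).
\end{equation}
These are the $CQ^{-3}$-close data of the theorem.

Now take any $\eta$-close data. We turn them into data for the reduced equations. At $t=0$ choose the shift $\beta^i=0$ and the lapse $N=Q/(P-\tr K)$, so that $\nu(f)$ has the prescribed value. Set $\partial_t\gamma=2NK$ and $\partial_tT=N\pi$. On this slice,
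\begin{align}
Z^0&=\frac{\tr K}N-\frac{\partial_tN}{N^3}+\frac Q{N^2}-\frac{2V}Q,\\
Z^i&=\gamma^{jk}(\Gamma(\gamma)-\hat\Gamma)^i_{jk}-\nabla^i\log N-\frac{\partial_t\beta^i}{N^2}.
\end{align}
We determine $\partial_tN$ and $\partial_t\beta^i$ from $Z=0$. Using (\ref{ham}), the first equation gives
\begin{equation}
\partial_tN=\ep N^3\bigl(|K|^2+|\pi|^2-\tr S-P\tr K\bigr).
\end{equation}
In $H^{m+1}$ one has $P=Q+O(\ep)$ and $\tr K=-\ep\tr S+O(\eta)$. Hence $N-1$, $\partial_tN$ and $\partial_t\beta$ are all $O(\ep^2+\eta)$, and
\begin{equation}
\en{u-u_0}\le C(\ep^2+\eta)\qquad\mbox{at }t=0. \label{initial}
\end{equation}
When $Z=0$ on the slice, (\ref{Ef}) and (\ref{EZ}) show that the left side of (\ref{cons}) equals $\frac12\nu^\mu\nabla_\mu Z_\rho$. The constraints thus make the normal derivative of $Z$ vanish. The solution of the reduced equations with these data therefore solves (\ref{eom}).

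\subsection{RG flow as an approximate solution}

Let us evaluate $\cP$ on $u_0$. Here $K=-\ep S$, $W^0=\tr K$ and $W^i=0$, so
\begin{equation}
\xi=(Q+\ep\sigma)\partial_t,\qquad \sigma=2U+\tr S=2(\chi+\tr S).
\end{equation}
In the $ij$ and the scalar components, the terms of order one are $2S+\gamma'$ and $T'-\Delta T+{\rm grad}\,U$. They vanish by (\ref{RG}). The $0i$ component could be of order $\ep$. However, (\ref{bianchi2}) gives
\begin{equation}
2R_{0i}=2(\nabla^jK_{ij}-\partial_i\tr K)=\ep\,\partial_i\sigma+2\ep\,T'\cdot\partial_iT,
\end{equation}
while $({\cal L}_\xi g)_{0i}=-\ep\,\partial_i\sigma$ and $-2\partial_tT\cdot\partial_iT=-2\ep\,T'\cdot\partial_iT$. The sum is zero.

Every remaining term, including the whole $00$ component, carries a factor $\ep^2$ and contains an $s$-derivative of $\gamma$ or $T$. Thus
\begin{equation}
\cP[u_0]=\ep^2r_0, \label{residual}
\end{equation}
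with $r_0$ smooth and independent of $\ep$. At an end where the flow converges, $r_0$ and all its derivatives are $O(e^{-\delta|s|})$.

\section{Classical solutions along an RG flow}\label{sec4}

\subsection{Finite range of scales}\label{sec41}

Equation (\ref{form}) is a singular hyperbolic perturbation of a parabolic equation, of a type well studied in the semilinear case \cite{HR}. We need an estimate which is uniform in $\ep$ and loses no derivatives.

Call a smooth configuration $\bar u$ \emph{admissible} if $\bar u-u_0$ and its first two $s$-derivatives have $H^{m+2}$ norm at most $b_0$. Let $u$ be a smooth solution of $\cP[u]=0$, and put $w=u-\bar u$ and $r=\cP[\bar u]$. Appendix \ref{app} proves the following. There are constants $b_0,\ep_0,C_0$, independent of $\ep$ and of the admissible $\bar u$, such that for $\ep\le\ep_0$, as long as $\en w\le b_0$, there is an energy $\cE$ with $C_0^{-1}\en w^2\le\cE\le C_0\en w^2$ and
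\begin{equation}
\cE'+C_0^{-1}\bigl(\cE+\|w'\|_m^2\bigr)\le C_0\bigl(\|w\|_0^2+\|r\|_m^2\bigr). \label{energy}
\end{equation}
With $\kappa=C_0^2$, Gronwall's inequality gives
\begin{equation}
\en{w(s)}^2+\int_{s_0}^s\|w'\|_m^2\le Ce^{\kappa(s-s_0)}\en{w(s_0)}^2
+C\int_{s_0}^se^{\kappa(s-\tilde s)}\|r(\tilde s)\|_m^2\,d\tilde s. \label{gronwall}
\end{equation}

For fixed $\ep$, (\ref{form}) is a quasilinear wave system with diagonal principal part. Smooth data have a unique smooth solution. It continues as long as $(u,\partial_tu)$ stays bounded in $H^{m+1}\times H^m$ and $a$, $g^{ij}$ stay bounded and uniformly positive \cite{local}. So the solution exists, and (\ref{gronwall}) holds, as long as the right side of (\ref{gronwall}) is less than $b_0^2$.

Take $\bar u=u_0$. By (\ref{initial}) and (\ref{residual}), the right side is at most $C(\ep^2+\eta)^2$ on $[0,s_1]$. Together with section \ref{sec32}, this proves (A).

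\subsection{Final stage of the condensation}\label{sec42}

The constant just obtained grows with $s_1$. To remove this growth, we readjust the moduli at regular intervals, as in stability proofs for the Ricci flow \cite{Sesum}.

At a stable vacuum, $L_+\le0$. Its kernel consists of $q\in\ker\Delta_L$, constant $\delta g_{00}$, and parallel $\delta g_{0i}$. These modes are tangent to the family
\begin{equation}
u_{[p]}=\Bigl(-N^2dt^2+(\gamma_q)_{ij}(dx^i+X^idt)(dx^j+X^jdt),\ T_+\Bigr),
\end{equation}
where $p=(q,N-1,X)$, $N$ is constant and $X$ is parallel. The Levi-Civita connection of this metric is the product connection of $\gamma_q$, because the latter keeps $dt$, $X$ and $\gamma_q$ parallel. Hence the metric is Ricci-flat. Also $W=0$, by condition 3 and because $\Gamma(\gamma_q)-\Gamma(\gamma_+)$ annihilates $X$. Then $\xi$ is a Killing field, and $\cP_+[u_{[p]}]=0$ for every $\ep$.

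Put $\psi(p)=u_{[p]}-u_+$, and let $\Pi$ be the orthogonal projection on $\ker L_+$. The map $\Pi\psi$ is a diffeomorphism near $p=0$. For small $p$ the configuration $\bar u_p=u_0+\psi(p)$ is admissible, and
\begin{equation}
\|\cP[\bar u_p]\|_m\le Ce^{-\delta s}(\ep^2+|p|). \label{rp}
\end{equation}
For $p=0$ this is (\ref{residual}). For the $p$-dependence, note that $\partial_p\cP[\bar u_p]$ differs by $O(e^{-\delta s})$ from $\partial_p\cP_+[u_{[p]}]=0$.

In this subsection let $s_j=s_*+j\ell$, with $\ell\ge1$ and $s_*$ to be chosen. Constants $C$ are independent of $\ell$, and constants $C_\ell$ may depend on it. Neither depends on $s_*$. Define $p_j$ by $\Pi(u-\bar u_{p_j})=0$ at $s_j$. On $[s_j,s_{j+1}]$ put
\begin{equation}
w=u-\bar u_{p_j},\qquad d_j=\en{w(s_j)},\qquad e_j=e^{-\delta s_j}(\ep^2+|p_j|).
\end{equation}
Suppose that $d_j$ and $|p_j|$ are small. Then (\ref{gronwall}) and (\ref{rp}) give, on this interval,
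\begin{equation}
\en w+\Bigl(\int\|w'\|_m^2\Bigr)^{1/2}\le C_\ell(d_j+e_j). \label{step}
\end{equation}
Comparing the equation (\ref{weq}) for $w$ with the linearization (\ref{lin}), we find
\begin{equation}
\ep^2w''+w'-L_+w=H,\qquad \|H\|_0\le C\theta\bigl(\en w+\|w'\|_m\bigr)+Ce_j,
\end{equation}
where $\theta=\ep+|p_j|+e^{-\delta s_*}+\sup\en w$ bounds the deviation of the coefficients.

The combination $z=w+\ep^2w'$ obeys a heat equation,
\begin{equation}
z'=L_+z+H-\ep^2L_+w'.
\end{equation}
Moreover $\|z-w\|_0\le\ep\en w$, and so $\|\Pi z(s_j)\|_0\le C\ep d_j$. Let $\mu>0$ be the spectral gap of $L_+$. Duhamel's formula and (\ref{step}) give
\begin{equation}
\|w(s)\|_0\le\bigl(Ce^{-\mu(s-s_j)}+C_\ell\theta\bigr)d_j+C_\ell e_j.
\end{equation}
Insert this in the right side of (\ref{energy}) and integrate. For some $\mu_1>0$ independent of $\ell$,
\begin{equation}
\en{w(s_{j+1})}\le\bigl(Ce^{-\mu_1\ell}+C_\ell\theta\bigr)d_j+C_\ell e_j.
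\end{equation}
Since $\Pi\psi(p_{j+1})-\Pi\psi(p_j)=\Pi w(s_{j+1})$, both $|p_{j+1}-p_j|$ and $d_{j+1}$ are at most $C\en{w(s_{j+1})}$. We fix $\ell$ large. Then, whenever $\theta$ is below a fixed threshold,
\begin{equation}
d_{j+1}+|p_{j+1}-p_j|\le\frac12d_j+C_\ell e^{-\delta s_j}(\ep^2+|p_j|). \label{recursion}
\end{equation}

Next fix $s_*$ so large that $e^{-\delta s_*}$ is below half the threshold and $C_\ell\sum_je^{-\delta s_j}\le\frac12$. Summing (\ref{recursion}) over any number of steps gives
\begin{equation}
\max_j\,(d_j+|p_j|)\le C(d_0+|p_0|+\ep^2).
\end{equation}
By section \ref{sec41} on $[0,s_*]$, the right side is $O(\ep^2+\eta)$. For small $\ep$ and $\eta$, the smallness assumptions therefore hold at every step, by induction. It follows from (\ref{recursion}) that $d_j$ and $|p_{j+1}-p_j|$ decrease geometrically. With $p_\infty=\lim p_j$ and some $\delta_1>0$, (\ref{step}) yields
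\begin{equation}
\en{u-u_0}\le C(\ep^2+\eta),\qquad \en{u-u_{[p_\infty]}}\le Ce^{-\delta_1s}\qquad(s\ge0), \label{late}
\end{equation}
where $C$ now includes the fixed $\ell$ and $s_*$. So far we have used only $\cP[u]=0$ and (\ref{initial}).

Finally we use $Z=0$. In the limit $s\to\infty$ it reads
\begin{equation}
\frac Q{N^2}-\frac{2V(T_+)}Q=0,\qquad \frac{QX^i}{N^2}=0.
\end{equation}
Thus $X=0$ and $N=Q/Q_+$, which is (\ref{final}). This proves (B).

\subsection{Initial stage of the condensation}

We cannot simply start at $s=-\infty$ with $\bar u=u_0$, since the integral in (\ref{gronwall}) may diverge. We first improve $u_0$ until its error decays faster than $e^{\kappa s/2}$. The use of high-order approximate solutions for such a purpose is known from instability problems \cite{Grenier}.

Choose $0<\rho<\delta$ so that no $j\rho$, $j=1,2,\dots$, is an eigenvalue of $L_-$. This is possible because $L_-$ has finitely many positive eigenvalues. Write $v=O_j(\ep^2)$ if every Sobolev norm of $e^{-j\rho s}v$ on $(-\infty,0]\times M$, with derivatives in $s$ and $x$, is $O(\ep^2)$. Since $U(T_-)=0$, the operator (\ref{lin}) is
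\begin{equation}
{\cal A}=\ep^2\partial_s^2+\partial_s-L_-.
\end{equation}

If $r=O_j(\ep^2)$ and $\ep$ is small, then ${\cal A}v=-r$ has a solution $v=O_j(\ep^2)$. To see this, extend $e^{-j\rho s}r$ to all $s$ by a fixed Sobolev extension operator, and take the Fourier transform. On an eigenspace of $L_-$ with eigenvalue $\mu$, one has to divide by
\begin{equation}
\bigl[j\rho-\mu+\ep^2(j^2\rho^2-\omega^2)\bigr]+i\omega(1+2\ep^2j\rho).
\end{equation}
For $|\omega|\ge1$ the imaginary part has modulus at least one. For $|\omega|\le1$ and small $\ep$, the real part has modulus at least half the distance from $j\rho$ to the spectrum. So the inverse is bounded on $L^2$, uniformly in $\ep$. It commutes with $\partial_s$ and with the elliptic operator $L_-$, so it is uniformly bounded on every Sobolev space.

Start from $w_1=0$, for which $\cP[u_0+w_1]=O_1(\ep^2)$ by (\ref{residual}). Suppose that $w_j=O_1(\ep^2)$ and $r_j=\cP[u_0+w_j]=O_j(\ep^2)$. Solve ${\cal A}v=-r_j$ and put $w_{j+1}=w_j+v$. Then
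\begin{equation}
r_{j+1}=\int_0^1\bigl(d\cP[u_0+w_j+\zeta v]-{\cal A}\bigr)v\,d\zeta,
\end{equation}
where $d\cP$ is the linearization. The coefficients of the operator in parentheses are $O(e^{\rho s})$ with all derivatives, uniformly in $\ep$. Hence $r_{j+1}=O_{j+1}(\ep^2)$.

We stop at a fixed $J$ with $2J\rho>\kappa$. For small $\ep$, $\bar u=u_0+w_J$ is admissible. There is no circularity here, because $\kappa$ is the same for all admissible configurations. Let $u^{(i)}$ solve the reduced equations with the Cauchy data of $\bar u$ at $s=-i$. By (\ref{gronwall}) it exists up to $s=0$, and $\en{u^{(i)}-\bar u}\le C\ep^2e^{J\rho s}$ with $C$ independent of $i$. Therefore
\begin{equation}
\en{u^{(i)}-u_0}\le C\ep^2e^{\rho s}\qquad(-i\le s\le0). \label{early}
\end{equation}
In particular, (\ref{initial}) holds with $\eta=0$. So $u^{(i)}$ extends to all $s\ge0$ and obeys (\ref{late}), uniformly in $i$.

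Now fix $\ep$. The equation expresses higher time derivatives through lower ones. Since $m>n/2+4$, the $u^{(i)}$ are bounded in $C^4$. Along a subsequence, they converge in $C^3$ on compact sets, and $p_\infty^{(i)}$ converges. The limit $u$ solves $\cP[u]=0$ on ${\bf R}\times M$. It obeys (\ref{early}) and (\ref{late}) by weak lower semicontinuity of the norms.

It remains to show that $Z=0$, since no constraint was imposed on $u^{(i)}$. Put $k=\ep\rho$. As $Z$ vanishes on the UV background, (\ref{early}) and the equation show that $Z$ and its first derivatives are $O(e^{kt})$ for $t\to-\infty$. With the connection of $\gamma_-$, (\ref{Zeq}) takes the form
\begin{equation}
\partial_t^2Z+Q\partial_tZ-h^{ij}\nabla_i\nabla_jZ-2b^i\nabla_i\partial_tZ=O(e^{kt})\cdot(Z,\nabla Z,\partial_tZ),
\end{equation}
where $h-\gamma_-^{-1}$ and $b$ are $O(e^{kt})$ in $C^1$. Consider
\begin{equation}
\cE_Z=\int_M\bigl(|\partial_tZ|^2+h^{ij}\nabla_iZ\cdot\nabla_jZ+k^2|Z|^2\bigr),
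\end{equation}
with the positive norm of $dt^2+\gamma_-$. The friction lowers $\cE_Z$, and $2k^2Z\cdot\partial_tZ\le k(|\partial_tZ|^2+k^2|Z|^2)$. Hence $\partial_t\cE_Z\le(k+C_\ep e^{kt})\cE_Z$. For $t_0<t\le0$ this gives
\begin{equation}
\cE_Z(t)\le C_\ep e^{k(t-t_0)}\cE_Z(t_0).
\end{equation}
Since $\cE_Z(t_0)=O(e^{2kt_0})$, the right side tends to zero as $t_0\to-\infty$. So $Z=0$ for $t\le0$, and then for all $t$ by (\ref{Zeq}). The final state is identified as in section \ref{sec42}. This proves (C), and completes the proof of the theorem.

\section{Central charge and tachyon potential}\label{sec5}

The condition $Q\ge Q_0$ does not require a large central charge. If $(g,\Phi,T)$ solves (\ref{eom}) with potential $V$, then $(\Omega^2g,\Phi,T)$ solves it with potential $V/\Omega^2$, for any constant $\Omega$. Fix any $Q>0$, that is, any $c>25$, and apply the theorem with the slope $\Omega Q$. It follows that the correspondence holds for the flow
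\begin{equation}
\bigl(\Omega^2\gamma(s/\Omega^2),\ T(s/\Omega^2)\bigr)\quad\mbox{with potential}\quad\frac{Q^2}2+\frac U{\Omega^2},
\end{equation}
as soon as $\Omega\ge Q_0/Q$. The relative error is of order $(\Omega Q)^{-2}$. Large $\Omega$ means weak curvature and light tachyons, which is the regime in which (\ref{action}) and (\ref{RG}) are derived.

The relation between the dilaton slope and the central charge also extends from the fixed points to the whole flow. Define the local c-function
\begin{equation}
c(s,x)=25+3V(T)-\frac32\bigl(R(\gamma)-|\nabla T|^2\bigr),
\end{equation}
evaluated on the RG flow. Without scalars, this is the function used in \cite{ST} for a spatially constant dilaton. For the solutions in (C), $K$ and $\pi$ are $O(Q^{-1})$. The constraint (\ref{ham}) holds on every slice, and with (\ref{main}) it gives
\begin{equation}
P(t,x)^2=\frac23\bigl(c(t/Q,x)-25\bigr)+O(Q^{-2}), \label{cfun}
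\end{equation}
uniformly on ${\bf R}\times M$. At the two ends there is no error. Thus
\begin{equation}
Q^2-Q_+^2=2\bigl[V(T_-)-V(T_+)\bigr]=\frac23(c_{UV}-c_{IR})
\end{equation}
is realized by one solution joining the two backgrounds.

Following \cite{Suyama}, one can lift a critical or subcritical string by adding $d$ free bosons. This shifts $V$ by $d/3$ and leaves (\ref{RG}) unchanged. Since $Q^2$ grows as $2d/3$, every flow as in (C) becomes an on-shell condensation of the lifted theory for all large $d$. For a homogeneous flow, (\ref{main}) and (\ref{cfun}) give the position $T(s)$ and the height $U(T(s))$ from the on-shell solution, with errors of order $1/d$. The lift thus reproduces the potential along the entire path between the extrema.

\section{Discussion}

We have shown that the correspondence proposed in \cite{Suyama} holds nonlinearly, for all times and without symmetry, when the dilaton slope dominates the scales of the flow. The RG flow then predicts the final state correctly for all nearby initial data.

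Part (A) also has a geometric meaning. Without scalars, (\ref{eom}) is the equation of a steady gradient Ricci soliton. Every Ricci flow on a closed manifold, over a compact time interval, is therefore a limit of the level sets of exact Lorentzian steady solitons. This complements the approximate Riemannian solitons of \cite{CT}.

The theorem concerns the tree-level two-derivative action (\ref{action}). We have not included the $B$-field or $\alpha'$ corrections. The string field theory of slightly non-critical backgrounds \cite{AFY} may be a suitable setting for the latter. As in any timelike linear dilaton background, the string coupling is large in the far past, and a constant shift of $\Phi$ moves that region as far back as one likes.

Some lower bound on $Q$ is to be expected, since a weakly damped tachyon can pass over the minimum selected by the RG flow \cite{FHL}. We have not determined the best $Q_0$. In particular, a condensation which ends exactly at $c=25$, where the friction disappears, is outside the theorem.

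\appendix
\section{Derivation of the energy inequality}\label{app}

Here $c$ and $C$ denote positive constants independent of $\ep$, $b_0$ and $\bar u$, once $\ep$ and $b_0$ are small. We use $\|w\|_l^2=\sum_{j\le l}\int|\bar\nabla^jw|^2$.

Divide $\cP[u]-\cP[\bar u]=-r$ by $a=a(u)$. With $h^{ij}=g^{ij}/a$ and $b^i=g^{0i}/a$, (\ref{form}) gives
\begin{equation}
\ep^2w''+w'-h^{ij}\bar\nabla_i\bar\nabla_jw-2\ep b^i\bar\nabla_iw'
=\Bigl(1-\frac1a\Bigr)w'+\frac{Y-r}a, \label{weq}
\end{equation}
where
\begin{equation}
Y=[F]-\ep^2[a]\,\bar u''+[g^{ij}]\,\bar\nabla_i\bar\nabla_j\bar u+2\ep[g^{0i}]\,\bar\nabla_i\bar u'.
\end{equation}
Square brackets denote the value at $u$ minus the value at $\bar u$. Since $H^m$ is an algebra and $F$ is smooth, $\|Y\|_m\le C\en w$. Since $a(u_0)=1$, we have $\|1-1/a\|_m\le Cb_0$. The coefficients $h$ and $b$ are bounded in $H^{m+1}$, and $h$ is uniformly positive.

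Put $x=\|w\|_{m+1}$ and $y=\|w'\|_m$. Apply $\bar\nabla^l$ to (\ref{weq}) for $0\le l\le m$, and write $v_l=\bar\nabla^lw$. By the Sobolev product inequalities, the commutators with the $h$ and $b$ terms are bounded in $L^2$ by $Cx$ and $C\ep y$. Thus
\begin{equation}
\ep^2v_l''+v_l'-\bar\nabla_i(h^{ij}\bar\nabla_jv_l)-2\ep b^i\bar\nabla_iv_l'=Y_l, \label{veq}
\end{equation}
with
\begin{equation}
\|Y_l\|_0\le C\bigl((b_0+\ep)y+x+\|r\|_m\bigr).
\end{equation}
Define
\begin{equation}
\cE_1=\sum_l\int\bigl(\ep^2|v_l'|^2+h^{ij}\bar\nabla_iv_l\cdot\bar\nabla_jv_l\bigr),\qquad
\cE_2=\sum_l\int\bigl(|v_l|^2+2\ep^2v_l\cdot v_l'\bigr).
\end{equation}

First multiply (\ref{veq}) by $2v_l'$ and integrate by parts. The $b$ term contributes at most $C\ep y^2$, and $|h'|\le C(1+y)$. Hence
\begin{equation}
\cE_1'+2y^2\le C(1+y)x^2+Cy\bigl((b_0+\ep)y+x+\|r\|_m\bigr).
\end{equation}
As $x\le b_0\le1$, Young's inequality gives, for small $b_0+\ep$,
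\begin{equation}
\cE_1'+\frac32y^2\le C_1\bigl(x^2+\|r\|_m^2\bigr). \label{E1}
\end{equation}

Next multiply (\ref{veq}) by $2v_l$. After integration by parts, the $b$ term is at most $C\ep xy$. The positivity of $h$ gives
\begin{equation}
\cE_2'+2c\bigl(x^2-\|w\|_0^2\bigr)\le2\ep^2y^2+C\ep xy+C\|w\|_m\bigl((b_0+\ep)y+x+\|r\|_m\bigr).
\end{equation}
For every $\zeta>0$ one has $\|w\|_m\le\zeta x+C_\zeta\|w\|_0$. With this and Young's inequality,
\begin{equation}
\cE_2'+cx^2\le C_2(b_0+\ep)^2y^2+C_2\bigl(\|w\|_0^2+\|r\|_m^2\bigr). \label{E2}
\end{equation}

Set $\Lambda=(C_1+1)/c$ and $\cE=\cE_1+\Lambda\cE_2$. Choose $b_0$ and $\ep_0$ so small that $\Lambda C_2(b_0+\ep_0)^2\le\frac12$ and $4\Lambda\ep_0^2\le1$. The cross term in $\cE$ is then at most $\frac12\ep^2y^2+\frac12\Lambda\|w\|_m^2$ in modulus. So $\cE$ is equivalent to $\en w^2=x^2+\ep^2y^2$, uniformly in $\ep$. Adding (\ref{E1}) and $\Lambda$ times (\ref{E2}) gives
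\begin{equation}
\cE'+x^2+y^2\le C\bigl(\|w\|_0^2+\|r\|_m^2\bigr).
\end{equation}
Since $\cE+y^2\le C(x^2+y^2)$, this is (\ref{energy}).

\end{document}
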